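\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\G}{{\Gamma}}
\newcommand{\Om}{{\Omega}}
\newcommand{\Ind}{{\bf 1}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Invariant distributions and boundary algebras]{Affine buildings,
invariant distributions and the classification of boundary algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 46L80; secondary 46L35, 20E42, 51E24.}
\keywords{Boundary algebra, K-theory, affine building}

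\begin{abstract}
Let $\G$ be a cocompact lattice on an $\wt A_2$ building of order $q$ with
boundary $\Om$. Under mild freeness conditions we compute the order of the
identity in $K_0(C(\Om)\rtimes\G)$ from linear equations on the edges of the
quotient complex. Robertson and Steger conjectured that this order is
$(q-1)/\gcd(3,q-1)$ when $\G$ is simply transitive on vertices. We construct a
vertex transitive group, with stabilizers of order prime to $q^2-1$, for which
it does not even divide $q-1$. We also show that a single algebra
$C(\Om)\rtimes\G$ can arise from exponentially many pairwise
non-quasi-isometric $\wt A_2$ groups, and we identify this algebra.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\cB$ be a thick $\wt A_2$ building of finite order $q$, let $\Om$ be its
boundary, and let $\G$ be a cocompact lattice of type rotating automorphisms of
$\cB$. When $\G$ acts freely on vertices, \textsc{G. Robertson} and
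\textsc{T. Steger} \cite{rs1} described $\cA(\G)=C(\Om)\rtimes\G$ as a rank two
Cuntz-Krieger algebra. Such an algebra is classified by its K-groups and the
class $[\Ind]$ of the identity. We study two questions which this raises. What
is the order of $[\Ind]$? How much of $\G$ does the algebra remember?

Recall that $\G$ is an \emph{$\wt A_2$ group} if it is simply transitive on
vertices. For these groups the computations in \cite{rs2} led to the conjecture
that $[\Ind]$ has order
\begin{equation}\label{conj}
(q-1)/\gcd(3,q-1).
\end{equation}
The order is known to divide $q^2-1$ \cite{rs2}. Further evidence is in
\cite{kr,v}, and the formula also holds for the chamber regular groups of
\cite{r3}. Our first result, Theorem~\ref{main1}, is that
\emph{the formula fails for vertex transitive groups, at a prime which does not
divide the order of the stabilizers}. In our example $q=7$, the stabilizers have
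order $19$, and $[\Ind]$ has order $4$. This falls short of deciding the
conjecture itself, which concerns trivial stabilizers and is left open. It does
show that no proof can be insensitive to stabilizers of order prime to $q^2-1$.

For the second question, call $\G$ \emph{type regular} if it preserves types and
is simply transitive on the vertices of each type. The type preserving subgroup
of an $\wt A_2$ group is an example. Theorem~\ref{main2} exhibits algebras
$\cA_q$ and $\cA_q'$, depending only on $q$, with the following properties.
\begin{itemize}
\item For prime powers $q\equiv2\pmod3$, there are at least $2^{q/3-O(\log q)}$
pairwise non-quasi-isometric $\wt A_2$ groups with $\cA(\G)\cong\cA_q$
(Theorem~\ref{main3}).
\item For $q$ a power of $4$, there are at least $2^{q^3/36-O(q^2\log q)}$
pairwise non-quasi-isometric type regular groups with $\cA(\G)\cong\cA_q'$
(Theorem~\ref{main4}).
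\end{itemize}

Everything rests on an exact sequence for the invariant $\QQ/\ZZ$-valued
distributions on $\Om$ (Theorem~\ref{exact}). Boundary coinvariants were studied
by Robertson in \cite{r1}, and in \cite{r2} he computed the rank of $K_0$ from
harmonic cochains. Our sequence is an integral refinement of that computation.
Building lattices from difference sets goes back to \textsc{M. Ronan} and
\textsc{W. Kantor}; see \cite{es,w}. Changing a presentation by reversing a
torus of triangles is an idea from \cite{cmsz} and \cite{lo}.

We now fix notation. Put $n=q^2+q+1$. Vertex types lie in $\ZZ/3$, and each edge
is directed from type $i$ to type $i+1$. Throughout we assume the following.
\begin{description}
\item[(L1)] $\G$ is type rotating, with finite vertex stabilizers and finitely
many vertex orbits.
\item[(L2)] $\G$ acts freely on edges and on chambers.
\item[(L3)] $\G$ acts either freely or transitively on vertices.
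\end{description}
The quotient $Y=\G\backslash\cB$ is a finite $2$-complex. Since $\G$ has
property~(T) \cite{z} and maps onto $\pi_1(Y)$, the group $H_1(Y;\ZZ)$ is finite.

Two standard facts will be used. A simply connected triangle complex whose links
are incidence graphs of projective planes is an $\wt A_2$ building \cite{ti}.
Quasi-isometric thick locally finite $\wt A_2$ buildings are isomorphic
\cite{kl,kw}, so quasi-isometric lattices have isomorphic buildings.

\section{Tiles and K-theory}

We regard a \emph{tile} of \cite[Section 7]{rs1} as an ordered pair $t=(c',c)$
of distinct chambers with a common edge. The vertices of $c'$ and $c$ off this
edge are the \emph{base} and the \emph{tip} of $t$, respectively. Let $\Om(t)$
be the set of boundary points whose sector from the base contains $t$.

Let $v$ be the tip of $t$ and let $w$ be another vertex of $c$. The
\emph{$w$-successors} of $t$ are the $q^2$ tiles $(c_1,c_2)$ with base $w$ such
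that $c_1\ne c$ and $c_1$ contains the edge $vw$. The two choices of $w$ give
the two transition matrices $M_1,M_2$ of \cite{rs1}.

Let $C(\G)$ be the abelian group generated by the $\G$-orbits of tiles, with
relations saying that each tile is the sum of its $w$-successors. This is the
cokernel of $(I-M_1,I-M_2)$. Let $\varepsilon\in C(\G)$ be the sum of the tiles
based at a fixed vertex $O$.

\begin{lemma}\label{inj}
The map $t\mapsto[\Ind_{\Om(t)}]$ embeds $C(\G)$ in $K_0(\cA(\G))$ and sends
$\varepsilon$ to $[\Ind]$.
\end{lemma}

\begin{proof}
Two parallelograms, one ending at the tile where the other begins, span a unique
parallelogram \cite[Section 7]{rs1}. Since $\G$ acts freely on tiles, the orbits
of parallelograms form a finite $2$-graph $\Lambda$ in the sense of \cite{kp},
whose vertices are the orbits of tiles.

Let $V$ be the vertex set of $\cB$. Then $V\times\Om$ is the space of sectors.
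By (L2), $\G$ acts freely on it, and the quotient is the infinite path space of
$\Lambda$. Two sectors have the same boundary point exactly when they share a
subsector. Hence the path groupoid of $\Lambda$ is
$\G\backslash(V\times V\times\Om)$, and $V\times\Om$ is an equivalence between
this groupoid and $\G\ltimes\Om$. The resulting Morita equivalence carries the
class of the vertex projection of $\G t$ to $[\Ind_{\Om(t)}]$.

For a row finite $2$-graph without sources, the classes of the vertex
projections embed the cokernel of $(I-M_1,I-M_2)$ in $K_0$ \cite{ev,rs2}.
Finally, the sets $\Om(t)$ with $t$ based at $O$ partition $\Om$.
\end{proof}

\begin{lemma}\label{class}
Suppose that $\G$ acts freely on vertices, and write $C(\G)\cong\ZZ^r\oplus T$
with $T$ finite. Then $K_0(\cA(\G))\cong K_1(\cA(\G))\cong\ZZ^{2r}\oplus T$, and
$\cA(\G)$ is determined up to isomorphism by $(K_0,[\Ind],K_1)$.
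\end{lemma}

\begin{proof}
Assume the irreducibility condition (H2) of \cite{rs1}. Then $\cA(\G)$ is
simple, nuclear, purely infinite and in the bootstrap class \cite{rs1}, so the
Kirchberg--Phillips theorem \cite{ph} applies. The K-groups are given by
\cite[Theorem 2.1]{rs2}.

It remains to check (H2). In the successor graph on orbits of tiles, all
in-degrees and out-degrees equal $2q^2$. So it is enough to show that the
undirected successor graph on tiles is connected. The component of a tile
$(c',c)$ with tip $v$ depends only on $(c,v)$, since its successors do. If $c$
and $\tilde c$ share an edge $vw$, a third chamber on that edge gives a common
successor for $(c,v)$ and $(\tilde c,v)$. Thus the component depends only on $v$.
Every neighbour of $v$ is the tip of a successor of some tile with tip $v$.
Hence there is one component.
\end{proof}

\section{Invariant distributions}

An element of $\Hom(C(\G),\QQ/\ZZ)$ assigns a mass to each set $\Om(t)$. We call
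it an \emph{invariant distribution}. The mass of a tile $(c',c)$ with tip $v$
depends only on $(c,v)$; denote it by $b(c,v)$. Let $a(c,v)$ be the total mass
of the $q$ tiles $(c,c')$ with base $v$.

Let $e$ be an edge from $u$ to $v$. For a chamber $c\supset e$, let $w_c$ be the
third vertex, let $e_c^+$ be the edge from $v$ to $w_c$, and let $e_c^-$ be the
edge from $w_c$ to $u$. The definition of $a$ and the relations of $C(\G)$ read
\begin{subequations}\label{ab}
\begin{align}
a(c,u)+b(c,v)&=\sum_{c'\supset e}a(c',u),\label{ab1}\\
a(c,v)+b(c,u)&=\sum_{c'\supset e}a(c',v),\label{ab2}\\
a(c,w_c)+b(c,w_c)&=\sum_{c'\supset e}b(c',w_{c'}).\label{ab3}
\end{align}
\end{subequations}
Thus invariant distributions correspond bijectively to $\G$-invariant solutions
$(a,b)$ of (\ref{ab}).

Let $\cF(\G)$ be the group of triples $(\mu,f,g)$, where $\mu\in\QQ/\ZZ$ and
$f,g$ are $\G$-invariant $\QQ/\ZZ$-valued functions on edges, such that:
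\begin{description}
\item[(F1)] each of $f$ and $g$ has sum $\mu$ over the three edges of every
chamber;
\item[(F2)] for every edge $e$,
$$f(e)+\sum_{c\supset e}f(e_c^+)=\mu=g(e)+\sum_{c\supset e}g(e_c^-).$$
\end{description}

\begin{lemma}\label{total}
Let $(\mu,f,g)\in\cF(\G)$ and let $v$ be a vertex. The sum of $f$ over the edges
leaving $v$ is $\mu$. So is the sum of $g$ over the edges entering $v$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the first sum and let $e$ leave $v$. Summing (F1) over the
chambers on $e$ and using (F2) gives $\sum_cf(e_c^-)=q\mu-qf(e)$. Now add the
equations (F2) for the $q+1$ edges $e_c^-$. The link of $v$ is a projective
plane, so $e$ follows all of these edges and every other edge leaving $v$
follows exactly one. Therefore
$$\bigl(q\mu-qf(e)\bigr)+\bigl(qf(e)+\Sigma\bigr)=(q+1)\mu,$$
and $\Sigma=\mu$. Reversing all edges gives the statement for $g$.
\end{proof}

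\begin{theorem}\label{exact}
There is an exact sequence
$$0\to H_2(Y;\QQ/\ZZ)\to\Hom(C(\G),\QQ/\ZZ)\to\cF(\G)\to0,$$
and a distribution with image $(\mu,f,g)$ takes the value $\mu$ on
$\varepsilon$. In particular, the order of $[\Ind]$ is the number of values of
$\mu$ which occur in $\cF(\G)$.
\end{theorem}

\begin{proof}
Given a solution of (\ref{ab}), let $f(e)$, $g(e)$, $h(e)$ be the right hand
sides of (\ref{ab1}), (\ref{ab2}), (\ref{ab3}). The sum of the six values of $a$
and $b$ on a chamber equals $f(e)+g(e)+h(e)$ for each of its edges $e$. This sum
is therefore the same for adjacent chambers, and so is a constant $\mu$. Adding
the left hand sides of (\ref{ab1}), or of (\ref{ab2}), around a chamber gives
(F1). Moreover
\begin{equation}\label{next}
f(e_c^+)=a(c,v)+b(c,w_c),\qquad g(e_c^-)=a(c,u)+b(c,w_c).
\end{equation}
Summed over $c\supset e$, these give $g(e)+h(e)$ and $f(e)+h(e)$. This proves
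(F2). The value of the distribution on $\varepsilon$ is $\sum_{c\ni O}a(c,O)$.
This is the sum of $f$ over the edges leaving $O$, which is $\mu$ by
Lemma~\ref{total}.

Suppose $f=g=0$. Then on each chamber $c$ the function $a$ has a single value
$x(c)$, and $b=-x(c)$. Equations (\ref{ab}) reduce to
$\sum_{c\supset e}x(c)=0$. By (L2), this says that $x$ is a $2$-cycle on $Y$.
This identifies the kernel.

For surjectivity, let $(\mu,f,g)\in\cF(\G)$. On a chamber $c$ consider the six
equations
$$a(c,u)+b(c,v)=f(e),\qquad a(c,v)+b(c,u)=g(e),$$
where $e=(u,v)$ runs over the edges of $c$. They link the six unknowns in a
single cycle, and are consistent because $f$ and $g$ have the same sum on $c$.
Since $\G$ acts freely on chambers, we may choose solutions invariantly. Then
$a(c,w_c)+b(c,w_c)=\mu-f(e)-g(e)$.

Let $\delta(e)$, $\delta'(e)$, $\delta''(e)$ be the right hand side minus the
left hand side in (\ref{ab1}), (\ref{ab2}), (\ref{ab3}). By (\ref{next}),
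condition (F2) says that $\delta'+\delta''=0=\delta+\delta''$. It therefore
suffices to arrange that $\delta=0$.

We claim that $\delta$ is a $1$-cycle on $Y$. This is automatic if $Y$ has one
vertex. Otherwise $\G$ acts freely on vertices. By Lemma~\ref{total}, the sum of
$\delta$ over the edges leaving $v$ and the sum of $\delta=\delta'$ over the
edges entering $v$ both equal $\sum_{c\ni v}a(c,v)-\mu$. The claim follows.

Since $H_1(Y;\ZZ)$ is finite, $H_1(Y;\QQ/\ZZ)=0$. Hence $\delta=-\partial x$ for
some $2$-chain $x$. Replacing $(a,b)$ by $(a+x,b-x)$ makes $\delta$ vanish.

The last assertion follows from Lemma~\ref{inj} and the injectivity of the
$\ZZ$-module $\QQ/\ZZ$.
\end{proof}

\section{The class of the identity}

\begin{theorem}\label{main1}
Let $\G$ be generated by $s,x_0,x_1,x_2$, with relators
\begin{gather*}
s^{19},\qquad x_2x_2x_0,\qquad x_0x_1x_1,\\
x_2s^kx_2s^{4k}x_1s^{4k},\qquad x_0s^{4k}x_0s^kx_1s^k\qquad(k=1,7,11).
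\end{gather*}
Then $\G$ acts on an $\wt A_2$ building of order $7$ by type rotating
automorphisms, transitively on vertices and with vertex stabilizers of order
$19$. The class $[\Ind]\in K_0(\cA(\G))$ has order $4$.
\end{theorem}

\begin{proof}
The set $D=\{1,6,7,9,19,38,42,49\}$ is a perfect difference set in $\ZZ/57$. So
the relation $y+y'\in D$ defines a projective plane of order $7$. Write
$\ZZ/57=\ZZ/3\times\ZZ/19$. The fibres of $D$ over $\ZZ/3$ are
$$D_0=\{4,6,9\},\qquad D_1=\{0,1,7,11\},\qquad D_2=\{0\}.$$
Note that $4\cdot\{1,7,11\}=D_0$. By inspection, the words $x_is^mx_j$ occurring
cyclically in the last eight relators are those with $m\in D_{i+j}$, and each
occurs once.

Let $Y$ have one vertex, three loops $x_0,x_1,x_2$, and eight equilateral
triangles attached along these relators with $s$ deleted. Then $\G$ is the
fundamental group of a complex of groups over $Y$, with $\ZZ/19$ at the vertex
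and trivial groups elsewhere. In the link of the local development, an incoming
edge $(i,m)$ is joined to an outgoing edge $(j,m')$ exactly when
$m'-m\in D_{i+j}$. Replacing $m$ by $-m$ identifies this link with the incidence
graph of the plane above.

The link has girth $6$, so the complex of groups is nonpositively curved and
therefore developable \cite[III.$\mathcal C$.4.17]{bh}. Its simply connected
development is an $\wt A_2$ building of order $7$. The homomorphism
$\G\to\ZZ/3$ with $s\mapsto0$ and $x_i\mapsto1$ describes the rotation of types.
Conditions (L1)--(L3) hold.

We compute $\cF(\G)$. Write $f_i=f(x_i)$. Condition (F1) reads
$$2f_2+f_0=f_0+2f_1=2f_2+f_1=2f_0+f_1=\mu.$$
Equivalently,
$$f_0=f_1=\varphi,\qquad f_2=\varphi+\eta,\qquad2\eta=0,\qquad\mu=3\varphi.$$
Among the eight chambers on $x_0$, $x_1$, $x_2$, the following edge is $x_2$ in
$1$, $3$, $4$ cases respectively. So (F2) reads
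$$9\varphi+\eta=9\varphi+3\eta=9\varphi+5\eta=3\varphi.$$
Since $2\eta=0$, these three equations coincide. The solutions are given by
$12\varphi=0$ and $\eta=6\varphi$. The equations for $g$ are the same, because
$|D_{i+j}|$ is symmetric in $i$ and $j$. Hence $\mu=3\varphi$ ranges over
$\frac14\ZZ/\ZZ$. Now apply Theorem~\ref{exact}.
\end{proof}

\begin{remark}
Formula (\ref{conj}) gives $2$ for $q=7$. A distribution invariant under $\G$ is
invariant under every subgroup. So a subgroup acting simply transitively on
vertices would refute the conjecture of \cite{rs2}. We know of no such subgroup.
\end{remark}

\section{Algebras which depend only on the order}

The abelianization of an $\wt A_2$ group always maps onto $\ZZ/3$. The
hypotheses below therefore say that the abelianization is as small as possible.

\begin{theorem}\label{main2}
\begin{enumerate}
\item Let $q\equiv2\pmod3$, and let $\G$ be a torsion free $\wt A_2$ group with
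$\G^{\rm ab}\cong\ZZ/3$. Then
$$K_0\cong K_1\cong\ZZ^{2n(q-2)/3}\oplus\ZZ/(q-1)\oplus\ZZ/3,$$
with $[\Ind]=(0,1,0)$.
\item Let $\G$ be type regular and perfect. Then
$$K_0\cong K_1\cong\ZZ^{2(q^3-q^2-q)}\oplus\ZZ/(q^3-1)\oplus\ZZ/n,$$
with $[\Ind]=(0,n,0)$.
\end{enumerate}
In each case the isomorphism class of $\cA(\G)$ depends only on $q$. We denote it
by $\cA_q$ in case {\rm(1)} and by $\cA_q'$ in case {\rm(2)}.
\end{theorem}

\begin{proof}
In both cases $\G=\pi_1(Y)$. By universal coefficients,
$$H_2(Y;\QQ/\ZZ)\cong(\QQ/\ZZ)^r\oplus\G^{\rm ab},\qquad r=\chi(Y)-1.$$

1. Here $Y$ has one vertex, $n$ edges and $n(q+1)/3$ triangles, so
$r=n(q-2)/3$. Let $(\mu,f,g)\in\cF(\G)$. By (F1), $f$ differs by a constant from
a cocycle. Every cocycle is constant, since $\G^{\rm ab}\cong\ZZ/3$. Thus $f$ and
likewise $g$ are constants. The conditions become $3f=3g=\mu$ and
$(q-1)f=(q-1)g=0$. Since $3\nmid q-1$, the coordinate $\mu$ is an isomorphism
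from $\cF(\G)$ onto $\frac1{q-1}\ZZ/\ZZ$. By Theorem~\ref{exact} and duality,
$C(\G)\cong\ZZ^r\oplus\ZZ/(q-1)\oplus\ZZ/3$, and $\varepsilon$ generates the
middle summand.

2. Here $Y$ has three vertices, $3n$ edges and $n(q+1)$ triangles, so
$r=q^3-q^2-q$. Subtracting $\mu$ from $f$ on the edges of one type gives a
cocycle, which is a coboundary because $\G$ is perfect. Thus $f$ takes a single
value $f_i$ on the edges leaving type $i$. Now (F1) and (F2) give
$$f_i+(q+1)f_{i+1}=f_0+f_1+f_2=\mu.$$
This is equivalent to $f_{i+1}=qf_i$ for all $i$ and $\mu=nf_0$. In particular
$(q^3-1)f_0=0$. Similarly $g_{i-1}=qg_i$ and $\mu=ng_0$. The coordinates
$(f_0,f_0-g_0)$ identify $\cF(\G)$ with $\ZZ/(q^3-1)\oplus\ZZ/n$. The sequence of
Theorem~\ref{exact} splits, since its kernel is divisible. Hence
$C(\G)\cong\ZZ^r\oplus\ZZ/(q^3-1)\oplus\ZZ/n$ and $\varepsilon=(0,n,0)$.

Lemmas~\ref{inj} and~\ref{class} complete the proof.
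\end{proof}

\section{$\wt A_2$ groups with the same algebra}

Let $q\equiv2\pmod3$ be a prime power. Then $n$ is prime to $6$ and to $q(q-1)$.
The elements of trace zero form a perfect difference set $D$ in
$\FF_{q^3}^\times/\FF_q^\times\cong\ZZ/n$. It does not contain $0$, and it is a
union of $(q+1)/3$ orbits $\{d,qd,q^2d\}$. Let $\kappa:D\to D$ be, on each orbit,
multiplication by either $q$ or $q^2$. For each of these $2^{(q+1)/3}$ choices,
$$\G_\kappa=\langle\,y_m\ (m\in\ZZ/n)\ ;\ y_m\,y_{m+d}\,y_{m+d+\kappa(d)}=1\
(m\in\ZZ/n,\ d\in D)\,\rangle$$
is an $\wt A_2$ group \cite[I, Section 5]{cmsz}, \cite{lo}. It is torsion free
because no relator is a cube.

\begin{lemma}\label{singer}
For large $q$, at most $4n^22^{q/6}$ choices of $\kappa$ have
$\G_\kappa^{\rm ab}\not\cong\ZZ/3$.
\end{lemma}

\begin{proof}
The group $\ZZ/n$ acts on the finite group $\G_\kappa^{\rm ab}$ by translating
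the generators, with coinvariants $\ZZ/3$. Suppose that
$\G_\kappa^{\rm ab}\not\cong\ZZ/3$. We claim that for some prime $\ell$ the space
$\Hom(\G_\kappa,\overline\FF_\ell)$ contains an eigenvector with nontrivial
eigenvalue. If a prime $\ell\ne3$ divides $|\G_\kappa^{\rm ab}|$, then this space
is nonzero and has no nonzero fixed vector. Otherwise $\G_\kappa^{\rm ab}$ is a
$3$-group. Since $3\nmid n$, the coinvariants then split off with a nonzero
complement, and we may take $\ell=3$.

Thus there is $\zeta\in\overline\FF_\ell$ with $\zeta^n=1$, $\zeta\ne1$ and
\begin{equation}\label{zeta}
1+\zeta^d+\zeta^{d+\kappa(d)}=0\qquad(d\in D).
\end{equation}
Fix $d\in D$. The prime $\ell$ divides the integer
$\prod_\xi(1+\xi^d+\xi^{d+\kappa(d)})$, where $\xi$ runs over the complex $n$th
roots of unity. This integer is nonzero because $3\nmid n$, and its absolute
value is at most $3^n$. There are two possibilities for $\kappa(d)$. So at most
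$4n$ primes $\ell$, and at most $4n^2$ pairs $(\ell,\zeta)$, can occur.

Fix such a pair. If both values of $\kappa(d)$ satisfy (\ref{zeta}), then
$\zeta^{qd}=\zeta^{q^2d}$ and so $\zeta^d=1$. The subgroup $\{m;\ \zeta^m=1\}$
has index at least $5$. If it contains $k$ elements of $D$, it contains their
$k(k-1)$ distinct differences. Hence $k\le q/2$ for large $q$. So (\ref{zeta})
determines $\kappa$ on all but at most $q/6$ orbits.
\end{proof}

\begin{theorem}\label{main3}
For prime powers $q\equiv2\pmod3$, there are at least $2^{q/3-O(\log q)}$
pairwise non-quasi-isometric $\wt A_2$ groups $\G$ with $\cA(\G)\cong\cA_q$.
\end{theorem}

\begin{proof}
By Lemma~\ref{singer} and Theorem~\ref{main2}, it suffices to show that a given
building $\cB$ arises from at most $4q^{18}$ choices of $\kappa$.

An isomorphism from $\cB$ to the building of $\G_\kappa$ directs the edges of
$\cB$ and labels them by $\ZZ/n$. On each vertex link this is an isomorphism onto
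one fixed Desarguesian incidence graph, which has at most $2q^9$ automorphisms.
Fix an edge $e$ of $\cB$. There are at most $4q^{18}$ possibilities for the
isomorphisms at its two ends. They determine the labels of all the chambers on
$e$, and hence determine $\kappa$.
\end{proof}

\section{Type regular groups with the same algebra}

Let $P_i$, for $i\in\ZZ/3$, be three copies of a set with $n$ elements. Suppose
that each pair $P_i,P_{i+1}$ carries the incidence relation of a projective
plane. Let $\cT\subset P_0\times P_1\times P_2$ consist of pairwise incident
triples, with each incident pair in exactly one triple. Take three vertices, an
edge from $i$ to $i+1$ for each element of $P_i$, and a triangle for each triple.
The links of this complex are the three planes, so its fundamental group is type
regular.

\subsection{The construction}

Let $F=\FF_q$, where $q$ is a power of $4$, and let $\omega\in\FF_4$ have order
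$3$. Put $I=F\cup\{\infty\}$, with $\omega\infty=\infty$. For $x,y\in F$ define
$$d(x,y)=\omega x+y,\qquad d(x,\infty)=d(\infty,x)=1,\qquad
d(\infty,\infty)=0.$$
Define a permutation $\rho$ of $I$ by $\rho(1)=\infty$, $\rho(\infty)=0$, and
$\rho(x)=\omega x+\omega$ otherwise. Let $(\nu_0,\nu_1,\nu_2)=(1,1,-2)$. These
integers have sum zero, are congruent to $1$ modulo $3$, and are prime to $q-1$.

Let $P_i$ be a copy of
$(I\times F^\times)\sqcup\{[x];\ x\in I\}\sqcup\{o\}$. The incidences from $P_i$
to $P_{i+1}$ are
\begin{align*}
(x,a)&\to(y,a\,d(x,y)^{\nu_i})\quad(y\ne\omega x),&(x,a)&\to[x],\\
[\rho y]&\to(y,b)\quad(b\in F^\times),&[\rho y]&\to[\omega^2y],\\
[x]&\to o,&o&\to[x].
\end{align*}
This is a Desarguesian plane. To see it, put $v(y)=(1,y)$ and $v(\infty)=(0,1)$.
In $P_{i+1}$, regard $(y,b)$ as the point $b^{-1/\nu_i}v(y)$ of $F^2$, regard $o$
as the origin, and regard $[x]$ as the point at infinity in the direction
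$v(\omega x)$. In $P_i$, the element $(x,a)$ is then the line
$\{p;\ \det(v(\omega x),p)=a^{-1/\nu_i}\}$. The element $[\rho y]$ is the line
$Fv(y)$, and $o$ is the line at infinity.

Let $(x_0,x_1,x_2)\in I^3$ and put $d_i=d(x_i,x_{i+1})$. If the $d_i$ are nonzero
and $\prod d_i^{\nu_i}=1$, the triple has $q-1$ \emph{lifts}
$((x_i,a_i))_{i\in\ZZ/3}$, where $a_{i+1}=a_id_i^{\nu_i}$. The following triples
will always be used.
\begin{description}
\item[(T1)] The lifts of $(x,\omega x+\omega^2,\omega^2x+\omega)$, for
$x\in F\setminus\{1\}$.
\item[(T2)] The lifts of the cyclic shifts of $(\infty,x,\omega x+1)$, for
$x\in F^\times$.
\item[(T3)] The lifts of the cyclic shifts of $(0,1,1)$.
\item[(T4)] For $i\in\ZZ/3$, $y\in I$ and $b\in F^\times$, the triple with
entries $(y,b)\in P_i$, $(\rho y,b\,d(y,\rho y)^{\nu_i})\in P_{i+1}$ and
$[\rho y]\in P_{i+2}$.
\item[(T5)] The cyclic shifts of $(o,[\rho y],[\omega^2y])$, for $y\in I$.
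\end{description}

A \emph{block} consists of an affine line $L=x+\FF_4d\subset F$ with
$d\notin\FF_4$, together with a coset $\beta_0$ of $\FF_4^\times$ in $F^\times$.
Its \emph{direction} is $\FF_4^\times d$. Put $\beta_{i+1}=\beta_id^{\nu_i}$. The
\emph{sides} of the block are the sets $\omega^iL\times\beta_i\subset P_i$, each
with $12$ elements. The number of blocks is $q(q-1)(q-4)/36$.

A block has two \emph{fillings}, one for each $\tau\in\{1,\omega^2\}$. A filling
consists of the $36$ triples $((x_i,a_i))$ with
$$x_0\in L,\qquad a_0\in\beta_0,\qquad d_0\in\FF_4^\times d,$$
$$d_{i+1}=\tau d_i,\qquad x_{i+1}=\omega x_i+d_i,\qquad
a_{i+1}=a_id_i^{\nu_i}.$$
These recursions close up after three steps, because
$\omega^2+\omega\tau+\tau^2=0$ and $\prod d_i^{\nu_i}=1$. Let $\sigma$ be a
choice of one filling for each block. Let $\cT_\sigma$ consist of these fillings
together with (T1)--(T5).

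\begin{lemma}
Each incident pair lies in exactly one triple of $\cT_\sigma$.
\end{lemma}

\begin{proof}
Pairs involving $o$ or some $[x]$ are covered once by (T4) and (T5). Consider a
pair $(x,a)\to(y,b)$. If $d(x,y)\notin\FF_4$, the pair belongs to a unique block,
and lies in one triple of each filling of that block.

The pairs with $d(x,y)=\omega^2$ are covered by (T1), except those over $(1,1)$.
The pairs with $x,y\in F$ and $d(x,y)=1$ are covered by (T2), except those over
$(0,1)$. The pairs with $d(x,y)=\omega$ are covered by (T4), except those over
$(1,0)$. The three exceptions are covered by (T3). Pairs involving $\infty$ are
covered by (T2), except those over $(\infty,0)$ and $(1,\infty)$, which are
covered by (T4).
\end{proof}

Let $\G_\sigma$ be the resulting type regular group.

\subsection{Vanishing of the first homology}

A \emph{cocycle} for $\sigma$ is a function
$\alpha:P_0\sqcup P_1\sqcup P_2\to\ZZ/\ell$, with $\ell$ prime, which has sum
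zero on each triple of $\cT_\sigma$. It is a coboundary exactly when it is
constant on each $P_i$. Let $s(\alpha)$ be the number of blocks having a side on
which $\alpha$ is not constant.

\begin{lemma}\label{rare}
A given function $\alpha$ is a cocycle for at most a proportion $2^{-s(\alpha)}$
of the choices $\sigma$.
\end{lemma}

\begin{proof}
Suppose that $\alpha$ has sum zero on both fillings of a block. We show that it
is constant on each side. An incident pair $(p_{i+1},p_{i+2})$ of the block is
completed in the two fillings by the neighbours of $p_{i+1}$ with $d_i=d_{i+1}$
and with $d_i=\omega d_{i+1}$. So $\alpha$ agrees on these two. Varying
$p_{i+2}$, we see that $\alpha$ is constant on the three neighbours of $p_{i+1}$
in the $i$th side.

The incidence graph between two sides is $3$-regular and has no $4$-cycles. Each
component therefore has at least $7$ elements in each side, so the graph is
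connected. Hence $\alpha$ is constant on the $i$th side. Each of the $s(\alpha)$
blocks thus permits at most one of its two fillings.
\end{proof}

\begin{lemma}\label{far}
There is $c>0$ such that, for large $q$ and every $\sigma$, each cocycle $\alpha$
which is not a coboundary satisfies $s(\alpha)\ge cq^3$.
\end{lemma}

\begin{proof}
A \emph{class} is a set $F\times\beta\subset P_i$, where $\beta$ is a coset of
$\FF_4^\times$. On each class choose a most frequent value $\phi_i(\beta)$ of
$\alpha$. Call the elements of the class with any other value
\emph{exceptional}. Let $w$ be the total number of exceptional elements.

Suppose $w=0$. By (T4) with $y=0$, the sum $\phi_i(\beta)+\phi_{i+1}(\beta)$ is
independent of $\beta$. By (T1), $\sum_i\phi_i(\beta)=0$. So each $\phi_i$ is
constant. Then (T2), (T4) and (T5) show in turn that $\alpha$ takes the value
$\phi_i$ on the elements $(\infty,a)$, $[x]$ and $o$ of $P_i$. Thus $\alpha$ is a
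coboundary. We conclude that $w>0$.

Call an element of a class \emph{heavy} if it is incident with at least $q/20$
exceptional elements. Let $p,p'$ be elements of one class, neither of them heavy.
For each of the $(q-4)/3$ directions, choose triples of $\cT_\sigma$ through $p$
and through $p'$ from blocks with that direction. The other entries of these two
triples lie in the same two classes. For fewer than $q/10$ directions is one of
these four entries exceptional. Using any other direction, we get
$\alpha(p)=\alpha(p')$. It follows that each class has at least as many heavy
elements as exceptional ones.

A heavy element has at least $q/40$ exceptional neighbours in a single $P_j$. Two
elements of $P_j$ have only two common neighbours. Counting ordered pairs of
exceptional elements gives
$$w\,\frac q{40}\Bigl(\frac q{40}-1\Bigr)\le2w^2.$$
Hence $w\ge q^2/4000$ for large $q$.

A class has $3q$ elements. If $w'$ of them are exceptional, the class contains at
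least $3qw'/2$ unordered pairs on which $\alpha$ differs. At most $11w'$ of these
have first coordinates differing by an element of $\FF_4$. Each remaining pair
lies in a side of a block, and a block accounts for at most
$3\binom{12}2=198$ pairs. Therefore $s(\alpha)\ge(3q/2-11)w/198$.
\end{proof}

\begin{lemma}\label{perfect}
The proportion of $\sigma$ for which $\G_\sigma$ is perfect tends to $1$ as
$q\to\infty$.
\end{lemma}

\begin{proof}
The finite group $\G_\sigma^{\rm ab}$ has a presentation with fewer than $3n$
generators, in which each relation is a sum of at most three distinct generators.
By Hadamard's inequality its order is at most $3^{3n/2}$. So if $\G_\sigma$ is
not perfect, there is a prime $\ell\le3^{3n/2}$ and a cocycle modulo $\ell$ which
is not a coboundary.

The space of cocycles modulo $\ell$ is cut out by at most $3n$ of the $n^3$
conceivable triples. As $\sigma$ and $\ell$ vary, only $2^{O(q^2\log q)}$ such
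spaces therefore arise. In each one fix an element which is not a coboundary. By
Lemmas~\ref{rare} and~\ref{far}, the proportion of $\sigma$ with $\G_\sigma$ not
perfect is at most $2^{O(q^2\log q)-cq^3}$.
\end{proof}

\begin{theorem}\label{main4}
For $q$ a power of $4$, there are at least $2^{q^3/36-O(q^2\log q)}$ pairwise
non-quasi-isometric type regular groups $\G$ with $\cA(\G)\cong\cA_q'$.
\end{theorem}

\begin{proof}
By Lemma~\ref{perfect} and Theorem~\ref{main2}, almost all of the
$2^{q(q-1)(q-4)/36}$ choices of $\sigma$ give the algebra $\cA_q'$. We bound the
number of $\sigma$ with a given building $\cB$.

An isomorphism from $\cB$ to the building of $\G_\sigma$ labels the edges of
$\cB$ by $P_0\sqcup P_1\sqcup P_2$. On each vertex link this is an isomorphism
onto one of three fixed incidence graphs, so there are at most $6q^9$
possibilities per vertex. Fix a vertex $v$. The labellings at $v$ and its $2n$
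neighbours determine the labels of all chambers containing $v$, and these form
$\cT_\sigma$. Hence at most $(6q^9)^{2n+1}=2^{O(q^2\log q)}$ choices of $\sigma$
give $\cB$.
\end{proof}

\begin{thebibliography}{CMSZ}

\bibitem[BH]{bh} M. R. Bridson and A. Haefliger, \emph{Metric Spaces of
Non-Positive Curvature}, Springer, 1999.

\bibitem[CMSZ]{cmsz} D. I. Cartwright, A. M. Mantero, T. Steger and A. Zappa,
Groups acting simply transitively on the vertices of a building of type
$\wt A_2$, I and II, \emph{Geom. Dedicata} 47 (1993).

\bibitem[Es]{es} J. Essert, A geometric construction of panel-regular lattices in
buildings of types $\wt A_2$ and $\wt C_2$, arXiv:0908.2713.

\bibitem[Ev]{ev} D. G. Evans, On the K-theory of higher rank graph
$C^*$-algebras, \emph{New York J. Math.} 14 (2008).

\bibitem[KR]{kr} O. King and G. Robertson, On the K-theory of boundary
$C^*$-algebras of $\wt A_2$ groups, arXiv:1104.4416.

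\bibitem[KL]{kl} B. Kleiner and B. Leeb, Rigidity of quasi-isometries for
symmetric spaces and Euclidean buildings, \emph{Publ. Math. IH\'ES} 86 (1997).

\bibitem[KW]{kw} L. Kramer and R. M. Weiss, Coarse equivalences of Euclidean
buildings, \emph{Adv. Math.} 253 (2014).

\bibitem[KP]{kp} A. Kumjian and D. Pask, Higher rank graph $C^*$-algebras,
\emph{New York J. Math.} 6 (2000).

\bibitem[Lo]{lo} A. Lou\'e, Infinite families of triangle presentations,
arXiv:2408.15763.

\bibitem[Ph]{ph} N. C. Phillips, A classification theorem for nuclear purely
infinite simple $C^*$-algebras, \emph{Doc. Math.} 5 (2000).

\bibitem[R1]{r1} G. Robertson, Torsion in boundary coinvariants and K-theory for
affine buildings, arXiv:math/0501330.

\bibitem[R2]{r2} G. Robertson, Harmonic cochains and K-theory for $\wt A_2$
groups, \emph{Groups Geom. Dyn.} 8 (2014).

\bibitem[R3]{r3} G. Robertson, Boundary $C^*$-algebras of triangle geometries,
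arXiv:1308.0908.

\bibitem[RS1]{rs1} G. Robertson and T. Steger, Affine buildings, tiling systems
and higher rank Cuntz-Krieger algebras, \emph{J. Reine Angew. Math.} 513 (1999).

\bibitem[RS2]{rs2} G. Robertson and T. Steger, Asymptotic K-theory for groups
acting on $\wt A_2$ buildings, \emph{Canad. J. Math.} 53 (2001).

\bibitem[Ti]{ti} J. Tits, A local approach to buildings, in \emph{The Geometric
Vein}, Springer, 1981.

\bibitem[V]{v} A. Vdovina, K-theory of some $C^*$-algebras and buildings,
arXiv:math/0607796.

\bibitem[W]{w} S. Witzel, On panel-regular $\wt A_2$ lattices, arXiv:1608.07141.

\bibitem[Z]{z} A. \.Zuk, La propri\'et\'e (T) de Kazhdan pour les groupes
agissant sur les poly\`edres, \emph{C. R. Acad. Sci. Paris} 323 (1996).

\end{thebibliography}

\end{document}
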